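\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Splitting the Laplace-Beltrami operator]
{Splitting the Laplace-Beltrami operator for Jack functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace-Beltrami operator, Jack functions, elementary
symmetric functions}
\subjclass[2020]{Primary: 05E05}

\begin{abstract}
We give a short proof of Cai and Jing's characterization of Jack
functions as eigenvectors of a Laplace-Beltrami type operator in
infinitely many variables. The operator equals $\al^2A-\al B$, where
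$A$ is diagonal on the monomial symmetric functions and $B$ is diagonal
on the elementary ones. These two bases define the same filtration, so
triangularity and the eigenvalues follow without computing any
off-diagonal coefficient. As an application we recover the raising
operator formula for the action on generalized homogeneous functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $p_k$ be the power sums in $x_1,x_2,\ldots$, and put
$\pa_k=\pa/\pa p_k$. The operator
\begin{equation}\label{E:D}
\begin{split}
D(\al)={}&\al\sum_{i,j\geq1}(i+j)p_ip_j\pa_{i+j}
+\al^2\sum_{i,j\geq1}ij\,p_{i+j}\pa_i\pa_j\\
&+\al(\al-1)\sum_{k\geq1}k^2p_k\pa_k
\end{split}
\end{equation}
is a form of the Calogero-Sutherland Hamiltonian that does not depend
on the number of particles. The main theorem of Cai and Jing
\cite[Theorem 3.2]{CJ1} identifies the Jack function $Q_\la$ as the
unique eigenvector of $D(\al)$ of the form
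$q_\la+\sum_{\mu>\la}C_{\la\mu}q_\mu$, where the $q_\mu$ are the
generalized homogeneous functions. It also gives the eigenvalue.

The work lies in showing that $D(\al)$ is triangular for the dominance
order. The classical route, found in Stanley \cite[Theorem 3.1]{S} and
Macdonald \cite[Chapter VI]{M}, starts from an operator in $N$
variables with denominators $x_a-x_b$. One expands its action on
monomial symmetric functions, checks that the new terms are lower,
removes a term depending on $N$, and converts the operator into power
sums. The proof in \cite{CJ1} stays in infinitely many variables and
computes $D(\al)q_\la$, using the expansion of $p_n$ in the $q_\mu$ and
a case analysis. In \cite{CJ2} the case analysis is replaced by a
generalized Newton identity, proved by induction. All three proofs
obtain triangularity by examining the off-diagonal terms.

We show that this step can be omitted. Collecting powers of $\al$ gives
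$D(\al)=\al^2A-\al B$, and two applications of the chain rule give
\[
A\,m_\la=\Big(\sum_i\la_i^2\Big)m_\la,\qquad
B\,e_{\la'}=\Big(\sum_j(\la'_j)^2\Big)e_{\la'}.
\]
Since $m_\la$ and $e_{\la'}$ agree up to lower terms, $D(\al)$ is
triangular and its diagonal can be read off. The proof involves no
denominators $x_a-x_b$, no limit in $N$, and no property of Jack
functions beyond their definition.

Both displayed formulas have known counterparts in $N$ variables. The
first is immediate there, and the change of variables behind it is the
one used in collective field theory \cite{AMOS}. The second corresponds
to an observation of Stanley, who used it to evaluate Jack functions at
$\al=0$ once the eigenvalue equation was available; see
\cite[proof of Proposition 7.6]{S} and \cite[Section 2.2]{DF}. The
parallel roles of the monomial and elementary bases also appear in
Roberts' determinantal expansions \cite{R}. Our contribution is to
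check Stanley's observation directly in power sums and to reverse the
order of the reasoning, so that it yields triangularity and the
eigenvalue equation for general $\al$. We have not found this argument
in the literature.

Section 2 fixes notation and collects the elementary facts we need.
Section 3 proves the theorem. Section 4, on which that proof does not
depend, derives the explicit formula for $D(\al)q_\la$ behind the
determinantal and combinatorial formulas of \cite{CJ1}.

\section{Jack functions}

Our notation follows \cite{M}. A partition $\la$ has weight $|\la|$,
length $l(\la)$ and conjugate $\la'$. We write $\mu\leq\la$ if
$|\mu|=|\la|$ and $s_i=\sum_{j\leq i}(\la_j-\mu_j)\geq0$ for all $i$.
Put $\|\la\|^2=\sum_i\la_i^2$. For $\mu<\la$, summation by parts gives
\begin{equation}\label{E:strict}
\|\la\|^2-\|\mu\|^2
=\sum_i(\la_i-\mu_i)^2+2\sum_i(\mu_i-\mu_{i+1})s_i>0.
\end{equation}

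Let $F=\mathbb Q(\al)$, with $\al$ an indeterminate, and let
$\Lambda_F=F[p_1,p_2,\ldots]$ be the ring of symmetric functions. Its
monomial, elementary and power sum bases are $m_\la$, $e_\la$ and
$p_\la$. The scalar product is
\[
\langle p_\la,p_\mu\rangle=\delta_{\la\mu}\,\al^{l(\la)}z_\la,
\]
where $z_\la=\prod_ii^{r_i}r_i!$ if $\la$ has $r_i$ parts equal to $i$.
Thus the adjoint of multiplication by $p_k$ is $p_k^*=k\al\pa_k$. Also
$\langle g,g\rangle\neq0$ for $g\neq0$, since this is a positive number
at all but finitely many real $\al>0$.

As in \cite{CJ1} and \cite[Chapter VI, Section 10]{M}, the Jack
functions $P_\la$ are defined by
\[
P_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu\quad(c_{\la\mu}\in F),
\qquad \langle P_\la,P_\mu\rangle=0\quad(\la\neq\mu),
\]
and $Q_\la=P_\la/\langle P_\la,P_\la\rangle$ is the dual basis.

The generalized homogeneous functions are
$q_\la=q_{\la_1}q_{\la_2}\cdots$, where
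$\sum_nq_nt^n=\exp\big(\sum_{k\geq1}p_kt^k/(k\al)\big)$. Taking the
product of this series over $t=y_1,y_2,\ldots$ gives
\[
\sum_\la q_\la(x)m_\la(y)
=\sum_\rho\frac{p_\rho(x)p_\rho(y)}{\al^{l(\rho)}z_\rho}.
\]
The scalar product of the right side with $m_\mu(x)$ is $m_\mu(y)$.
Hence we have the familiar duality
\begin{equation}\label{E:dual}
\langle q_\la,m_\mu\rangle=\delta_{\la\mu}.
\end{equation}

\begin{lemma}\label{L:filtration}
Let $V_\la$ be the span of the $m_\mu$ with $\mu<\la$. Then
$\{e_{\mu'}:\mu<\la\}$ and $\{P_\mu:\mu<\la\}$ are bases of $V_\la$,
and
\[
m_\la\equiv e_{\la'}\equiv P_\la\pmod{V_\la}.
\]
\end{lemma}

\begin{proof}
We have $P_\la\equiv m_\la$ by definition. The congruence
$e_{\la'}\equiv m_\la$ is classical \cite[Chapter I, (2.3)]{M}, and we
recall the reason. The coefficient of $x^\mu$ in $e_{\la'}$ counts the
fillings of the diagram of $\la$ that increase strictly down columns
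and have $\mu_i$ entries equal to $i$. Entries at most $i$ lie in the
first $i$ rows. So $\mu\leq\la$, and there is exactly one filling when
$\mu=\la$. The assertion about bases follows from these unitriangular
relations.
\end{proof}

\section{Splitting of the Laplace-Beltrami type operator}

The operator \eqref{E:D} is self-adjoint, because it can be written as
\[
D(\al)=\sum_{i,j\geq1}\big(p_ip_j\,p_{i+j}^*+p_{i+j}\,p_i^*p_j^*\big)
+(\al-1)\sum_{k\geq1}k\,p_kp_k^*.
\]
Set $\ep_\la=\al^2\|\la\|^2-\al\|\la'\|^2$. Applying
$c^2=1+3+\cdots+(2c-1)$ to each column of $\la$ gives
$\|\la'\|^2=\sum_i(2i-1)\la_i$, so that
\[
\ep_\la=\al^2\sum_i\la_i^2+\al\Big(|\la|-2\sum_ii\la_i\Big),
\]
which is the expression used in \cite{CJ1}.

\begin{theorem}[Cai and Jing]\label{T:main}
Let $\la$ be a partition and $f\in\Lambda_F$. Then $f=Q_\la$ if and
only if
\begin{enumerate}
\item $f=q_\la+\sum_{\mu>\la}C_{\la\mu}q_\mu$ for some
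$C_{\la\mu}\in F$, and
\item $f$ is an eigenvector of $D(\al)$.
\end{enumerate}
The eigenvalue of $Q_\la$ is $\ep_\la$.
\end{theorem}

For the proof, write $D(\al)=\al^2A-\al B$ with
\begin{align*}
A&=\sum_{k\geq1}k^2p_k\pa_k+\sum_{i,j\geq1}ij\,p_{i+j}\pa_i\pa_j,\\
B&=\sum_{k\geq1}k^2p_k\pa_k-\sum_{i,j\geq1}(i+j)p_ip_j\pa_{i+j}.
\end{align*}

\begin{lemma}\label{L:diagonal}
We have $A\,m_\la=\|\la\|^2m_\la$ and
$B\,e_{\la'}=\|\la'\|^2e_{\la'}$.
\end{lemma}

\begin{proof}
Let $\theta_a=x_a\,\pa/\pa x_a$. Since $\theta_ap_k=kx_a^k$, the chain
rule gives
\[
\theta_a^2f=\sum_kk^2x_a^k\,\pa_kf+\sum_{i,j}ij\,x_a^{i+j}\pa_i\pa_jf
\qquad(f\in\Lambda_F).
\]
Summing over $a$, we get $Af=\sum_a\theta_a^2f$. The operator
$\sum_a\theta_a^2$ multiplies each monomial of $m_\la$ by $\|\la\|^2$.

Next let $E=\sum_ne_n(-t)^n=\exp\big(-\sum_kp_kt^k/k\big)$. Since
$k\pa_kE=-t^kE$ and $t\,dE/dt=-\big(\sum_kp_kt^k\big)E$, we have
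\[
BE=\Big[-\sum_kkp_kt^k+\Big(\sum_kp_kt^k\Big)^2\Big]E
=\Big(t\frac{d}{dt}\Big)^2E.
\]
Thus $Be_n=n^2e_n$. As $B$ is a derivation, it multiplies
$e_{\la'}=\prod_je_{\la'_j}$ by $\|\la'\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:filtration} and \ref{L:diagonal}, both $A$ and $B$
preserve $V_\la$, and modulo $V_\la$
\[
D(\al)P_\la\equiv\al^2A\,m_\la-\al B\,e_{\la'}\equiv\ep_\la P_\la.
\]
So $g=(D(\al)-\ep_\la)P_\la$ lies in $V_\la$, and therefore so does
$(D(\al)-\ep_\la)g$. Now $P_\la$ is orthogonal to $V_\la$, which is
spanned by other Jack functions. Hence
\[
\langle g,g\rangle=\langle P_\la,(D(\al)-\ep_\la)g\rangle=0,
\]
and $g=0$. This proves $D(\al)Q_\la=\ep_\la Q_\la$ for every $\la$.

By \eqref{E:dual}, the transition matrix from the $Q$'s to the $q$'s is
the transpose of that from the $m$'s to the $P$'s:
\[
q_\nu=\sum_\mu\langle q_\nu,P_\mu\rangle Q_\mu
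=Q_\nu+\sum_{\mu>\nu}c_{\mu\nu}Q_\mu.
\]
It is unitriangular, so (1) holds exactly when
$f=Q_\la+\sum_{\mu>\la}b_\mu Q_\mu$ for some $b_\mu\in F$. Such an $f$
is an eigenvector exactly when $b_\mu(\ep_\mu-\ep_\la)=0$ for all
$\mu>\la$. By \eqref{E:strict} the coefficient of $\al^2$ in
$\ep_\mu-\ep_\la$ is positive. Thus (1) and (2) together are equivalent
to $f=Q_\la$.
\end{proof}

\begin{remark}
The last step, applied to $P_\la+\sum_{\mu<\la}b_\mu P_\mu$, shows that
$P_\la$ is the only eigenvector in $m_\la+V_\la$. This is the companion
statement \cite[Theorem 5.2]{CJ1}.
\end{remark}

\section{Application to the raising operator formula}

The off-diagonal coefficients were not needed above, but they also
follow from Lemma \ref{L:diagonal}. For a finite integer sequence
$\gamma$ put $q_\gamma=\prod_aq_{\gamma_a}$, where $q_n=0$ for $n<0$.
Let $R_{ab}$ add $1$ to the $a$th entry of a sequence and subtract $1$
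from the $b$th.

\begin{proposition}[{\cite[Proposition 4.1]{CJ1}}]
For every partition $\la$,
\[
D(\al)q_\la=\ep_\la q_\la
+2\al\sum_{a<b}\sum_{k\geq1}(\la_a-\la_b+2k)\,q_{R_{ab}^k\la}.
\]
\end{proposition}

\begin{proof}
Restrict symmetric functions to $N\geq|\la|$ variables. We claim that
$B$ then acts as
\begin{equation}\label{E:B}
\sum_a\theta_a+2\sum_{a<b}T_{ab},\qquad
T_{ab}=\frac{1}{x_a-x_b}(x_a\theta_b-x_b\theta_a).
\end{equation}
The derivation $T_{ab}$ fixes $x_ax_b$ and kills $x_a+x_b$ and the
other variables. So $T_{ab}e_n$ is the sum of the monomials of $e_n$
divisible by $x_ax_b$, and \eqref{E:B} multiplies $e_n$ by
$n+2\binom n2=n^2$. Thus the two derivations agree on the generators
$e_n$, which proves the claim.

For $f\in\Lambda_F$, let $f_\gamma$ be the coefficient of $x^\gamma$ in
$f$. By \eqref{E:dual} and symmetry,
$f_\gamma=\langle q_\gamma,f\rangle$. Expanding in powers of $x_b/x_a$,
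we have
\[
T_{ab}f=\theta_bf-\sum_{k\geq1}(x_b/x_a)^k(\theta_a-\theta_b)f.
\]
Substituting this in \eqref{E:B} and taking the coefficient of $x^\la$
gives
\[
(Bf)_\la=\sum_b(2b-1)\la_b\,f_\la
-2\sum_{a<b}\sum_{k\geq1}(\la_a-\la_b+2k)f_{R_{ab}^k\la}.
\]
Also $(Af)_\la=\|\la\|^2f_\la$. By self-adjointness,
\begin{align*}
\langle D(\al)q_\la,f\rangle&=\al^2(Af)_\la-\al(Bf)_\la\\
&=\ep_\la\langle q_\la,f\rangle
+2\al\sum_{a<b}\sum_{k\geq1}(\la_a-\la_b+2k)
\langle q_{R_{ab}^k\la},f\rangle.
\end{align*}
Since $f$ is arbitrary, the formula follows.
\end{proof}

\end{document}
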